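# Optimal Dependable Spanners with Few Hops

Claude

*Autonomous unpublished manuscript*

## Abstract

A spanner is *dependable* if it still connects almost all pairs of points by short paths after each of its edges is kept independently with probability $p$. Har-Peled and Lusardi introduced this notion and showed that $n$ points on a line require $\Omega(np^{-1}\log n)$ edges. For paths of four hops they gave a construction with $O(np^{-4/3}\log n)$ edges, and with roughly $\varepsilon^{-d}$ times as many for stretch $1+\varepsilon$ in $\mathbb R^d$. The true cost of a hop bound remained open.

We determine this cost up to constant factors, for every fixed number $k$ of hops and every attainable number of failed pairs up to a small constant fraction of all pairs. For example, with four hops, matching the performance of the complete graph takes $\Theta\big(n(p^{-1}\log(np^{4/3})+p^{-4/3})\big)$ edges. Our construction on the line is deterministic and has stretch $1$, while our lower bound holds for every constant stretch.

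We also show that, for $k\ge3$, the same number of edges suffices for stretch $1+\varepsilon$ in every metric of doubling dimension $d$. Only the number of failed pairs depends on $\varepsilon$ and $d$.

## 1 Introduction

Spanners are a basic tool for representing a metric space by a sparse graph. Let $X$ be a metric space with $n$ points, and let $G$ be a graph on $X$ in which the length of each edge is the distance between its endpoints. A *$(t,k)$-path* for a pair $u,v\in X$ is a $u$–$v$ path with at most $k$ edges, or *hops*, whose length is at most $t\cdot\operatorname{dist}(u,v)$. For points on a line, providing a $(1,k)$-path for every pair takes $\Theta(n\log n)$ edges if $k=2$, $\Theta(n\log\log n)$ edges if $k=3$, and $\Theta(n\log^*n)$ edges if $k=4$ [Yao82, AS87].

Much work concerns spanners that tolerate failures. Fault-tolerant spanners withstand a bounded number of faults [LNS02, KLMS22]. Robust and reliable spanners withstand the loss of many vertices by giving up some additional vertices [BDMS13, BHO20].

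Har-Peled and Lusardi [HL24] initiated the study of spanners that withstand the random loss of most of their *edges*. Let $G[p]$ be obtained by keeping each edge of $G$ independently with probability $p$. A pair *fails* if it has no $(t,k)$-path in $G[p]$. The *$(t,k)$-deficiency* of $G$ is the expected number of failed pairs. A sparse graph of small deficiency is called a *dependable spanner*.

For $X=[n]=\{1,\dots,n\}$, stretch $1$ and no hop bound, they showed that the complete graph has deficiency $\Theta(np^{-1}\log(1/p))$. They also showed that $\Theta(np^{-1}\log n)$ edges are necessary and sufficient for deficiency linear in $n$. For four hops they used $O(np^{-4/3}\log n)$ edges. More generally, for $k$ hops they obtained $O(np^{-k/(k-1)}\log n)$ edges and deficiency $O(np^{-k/(k-1)}\log(1/p))$. For each fixed $k$ this leaves a gap that is polynomial in $1/p$, which raises our first question.

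> *(1) How many edges does a dependable spanner with $k$ hops need? In particular, can four hops be achieved with $O(np^{-1}\log n)$ edges?*

In $\mathbb R^d$, the construction of [HL24] places a one-dimensional spanner on each of the locality-sensitive orderings of Chan, Har-Peled and Jones [CHJ20]. This multiplies both the size and the deficiency by roughly $\varepsilon^{-d}$, which raises a second question.

> *(2) Must the size of a dependable $(1+\varepsilon)$-spanner grow with $1/\varepsilon$ and with the dimension?*

We answer the first question with matching upper and lower bounds for every fixed $k$. We answer the second in the negative for every $k\ge3$.

### 1.1 Our Results

Throughout, $k\ge2$ is fixed and $0<p\le1/2$. Hidden multiplicative constants may depend on $k$, and in lower bounds also on $t$, but on nothing else. Let
$$L=p^{-k/(k-1)},\qquad h=\lceil k/2\rceil,\qquad g=\lfloor k/2\rfloor-1,\qquad m(\Lambda)=\big(p^k\Lambda^{g}\big)^{-1/h}.$$
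Note that $g+h=k-1$ and $m(L)=L$. The parameter $\Lambda$ will be the allowed number of failed pairs per point. For $L\le\Lambda\le n/2$, write $\lambda=\log_2(n/\Lambda)$ and define
$$s(\Lambda)=\begin{cases}\lambda^2/p^2 & \text{if } k=2,\\[2pt] \lambda/p+\sqrt{\lambda}/p^{3/2} & \text{if } k=3,\\[2pt] \lambda/p+m(\Lambda) & \text{if } k\ge4.\end{cases}$$

**Spanners on the line.** The next two theorems show that the optimal number of edges is $\Theta(n\cdot s(\Lambda))$.

**Theorem 1.1.** *There is a constant $C=C(k)$ such that, whenever $CL\le\Lambda\le n/2$, there is an explicit graph on $[n]$ with $O(n\cdot s(\Lambda))$ edges and $(1,k)$-deficiency at most $n\Lambda$.*

Only the order of the points matters here, so the theorem applies to any $n$ points on a line.

**Theorem 1.2.** *For every $t\ge1$ there is a constant $C=C(k,t)$ such that the following hold.*

1. *If $n\ge2L$, then every graph on $[n]$ has $(t,k)$-deficiency $\Omega(nL)$.*
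2. *If $L\le\Lambda\le n/C$, then every graph on $[n]$ with $(t,k)$-deficiency at most $n\Lambda$ has $\Omega(n\cdot s(\Lambda))$ edges.*

For four hops, the optimal size is therefore
$$\Theta\left(\frac np\log\frac n\Lambda+\frac{n}{p^2\sqrt\Lambda}\right).$$
In particular, $O(np^{-1}\log n)$ edges give deficiency $O(n/p^2)$. At the smallest possible deficiency, $\Theta(np^{-4/3})$, a term $np^{-4/3}$ in the size is unavoidable, but it is not multiplied by $\log n$. One can even approach the deficiency of the complete graph arbitrarily closely.

**Corollary 1.3.** *For $n\ge2L$ and $0<\beta\le1$, there is a graph on $[n]$ with $O(n\cdot s(L)\log(2/\beta))$ edges whose $(1,k)$-deficiency is at most $1+\beta$ times that of the complete graph.*

**Spanners in doubling metrics.** A metric has *doubling dimension* at most $d$ if every ball can be covered by $2^d$ balls of half its radius. We assume $d\ge1$. Subsets of $\mathbb R^d$ have doubling dimension $O(d)$.

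**Theorem 1.4.** *Let $k\ge3$, $0<\varepsilon\le1$ and $L\le\Lambda\le n/2$. Every $n$-point metric of doubling dimension at most $d$ has a graph with $O(n\cdot s(\Lambda))$ edges whose $(1+\varepsilon,k)$-deficiency is at most $2^{O(k)}(k/\varepsilon)^{O(d)}\cdot n\Lambda$. The constant in the size bound depends only on $k$.*

By Theorem 1.2, this trade-off is optimal for fixed $k$, $\varepsilon$ and $d\ge2$.

### 1.2 Open Problems

We have not optimized the dependence on $k$, and the exact trade-off when $k$ grows with $1/p$ remains open. It would also be interesting to find the best dependence of the deficiency in Theorem 1.4 on $\varepsilon$ and $d$. Finally, we do not treat survival probabilities that depend on the length of an edge, a direction proposed in [HL24].

**Organization.** Section 2 contains the probabilistic tools. We prove Theorem 1.1 and Corollary 1.3 in Section 3, Theorem 1.2 in Section 4, and Theorem 1.4 in Section 5.

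## 2 Preliminaries

We denote by $B(u,r)$ the closed ball of radius $r$ around $u$, and by $|P|$ the number of edges of a path $P$. The function $s(\Lambda)$ is non-increasing, and it changes by at most a constant factor when $\Lambda$ does.

We use the following form of Janson's inequality [JŁR00, Theorem 2.14]. Given a family of paths, let $\mu$ be the expected number that survive in $G[p]$. Let $\overline\Delta$ be the sum of $\Pr[P\text{ and }P'\text{ survive}]$ over all ordered pairs $(P,P')$ that share an edge, including those with $P=P'$. Then the probability that no path survives is at most $\exp(-\mu^2/(2\overline\Delta))$.

A *$u$–$v$ ladder* consists of disjoint vertex sets $V_0=\{u\},V_1,\dots,V_{k-1},V_k=\{v\}$, called *layers*, together with all edges between consecutive layers.

**Lemma 2.1.** *Let $x\ge1$, and consider a ladder with $|V_i|=w_i$. Suppose that $pw_i\ge x$ for all $1\le i\le k-1$, and that $p^k\prod_{i=1}^{k-1}w_i\ge x$. Then, with probability at least $1-\exp(-x/2^{k+1})$, some $k$-edge $u$–$v$ path of the ladder survives.*

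**Proof.** There are $N=\prod_iw_i$ such paths, so $\mu=p^kN$. We say that the edges between $V_{i-1}$ and $V_i$ have position $i$. For a nonempty set $S\subseteq[k]$ of positions, let $I(S)\subseteq[k-1]$ index the inner layers incident to these positions.

At most $N^2/\prod_{i\in I(S)}w_i$ ordered pairs of paths share exactly their edges at the positions in $S$. Each such pair survives with probability $p^{2k-|S|}$. Hence
$$\frac{\overline\Delta}{\mu^2}\le\sum_{S\neq\emptyset}\Big(p^{|S|}\prod_{i\in I(S)}w_i\Big)^{-1}.$$
The term with $S=[k]$ is at most $1/x$. For any other $S$, fix $j\notin S$, and map each $i\in S$ to $i$ if $i<j$, and to $i-1$ if $i>j$. This is an injection from $S$ into $I(S)$, so the corresponding term is at most $x^{-|S|}\le1/x$. Thus $\overline\Delta/\mu^2\le2^k/x$, and Janson's inequality completes the proof. ∎

For $k\ge3$, our ladders alternate between small and large layers. Given $x\ge1$ and an integer $W\ge xL$, let
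$$w=\Big\lceil\max\big\{x/p,\;x^{1/h}m(W)\big\}\Big\rceil .$$
The *$(x,W)$-profile* is the sequence $w_1,\dots,w_{k-1}$ in which $w_i=W$ if $i$ is even and $i\le k-2$, and $w_i=w$ otherwise.

**Observation 2.2.** *The $(x,W)$-profile satisfies the conditions of Lemma 2.1. Moreover, $w_1=w_{k-1}=w\le W$, and $w_iw_{i+1}\le wW$ for all $1\le i\le k-2$.*

**Proof.** We have $x/p\le xL\le W$. We also have $p^kW^{k-1}\ge x^{k-1}\ge x$, which gives $x^{1/h}m(W)\le W$. So $w\le W$, and $pw_i\ge x$ for all $i$. Exactly $g$ indices are assigned the value $W$, and no two of them are consecutive. Therefore $p^k\prod_iw_i=p^kW^gw^h\ge x$. ∎

Both constructions for $k\ge3$ work in phases whose parameters grow doubly exponentially. We sum their costs as follows.

**Observation 2.3.** *Let $k\ge3$ and $L\le\Lambda\le n/2$. Suppose that $y_0,\dots,y_J\ge2$ satisfy $y_{j+1}\ge y_j^{12/11}$ and $\ln y_J=O(\lambda)$. Then*
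$$\sum_{j=0}^J\left(\frac{\ln y_j}{p}+\Big(\frac{\ln y_j}{y_j^{\,g}}\Big)^{1/h}m(\Lambda)\right)=O(s(\Lambda)).$$

**Proof.** The numbers $\ln y_j$ grow at least geometrically. Hence $\sum_j\ln y_j=O(\lambda)$ and $\sum_j\sqrt{\ln y_j}=O(\sqrt\lambda)$. This settles the case $k=3$, where $g=0$, $h=2$ and $m(\Lambda)=p^{-3/2}$. If $k\ge4$, then $g\ge1$ and $\ln y_j/y_j^{\,g}\le2/\ln y_j$, so the coefficients of $m(\Lambda)$ sum to $O(1)$. ∎

## 3 Dependable Spanners on the Line: Proof of Theorem 1.1

A path on $[n]$ has stretch $1$ exactly when it is monotone. The following theorem handles all pairs that are not too close.

**Theorem 3.1.** *Let $\theta\ge1$, and let $b$ be a multiple of $k$ with $2^{k+3}k\theta L\le b\le n/3$. There is an explicit graph on $[n]$ with $O(\theta n\cdot s(b))$ edges such that, for stretch $1$, the expected number of failed pairs at distance at least $3b$ is at most $6\cdot4^{-\theta}bn$.*

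We first derive Theorem 1.1. Let $C=10k\cdot2^{k+3}$ and $\theta=1$, and choose a multiple $b$ of $k$ in $[\Lambda/10,\Lambda/5]$. At most $3bn$ pairs have distance less than $3b$. The deficiency is therefore at most $3bn+1.5bn\le n\Lambda$, and the size is $O(n\cdot s(\Lambda))$.

For Corollary 1.3, let $b=k\lceil2^{k+3}\theta L\rceil$. If $b>n/3$, we use the complete graph, which then has $O(\theta nL)$ edges. Otherwise, we add all edges of length less than $3b$ to the graph of Theorem 3.1. A pair at distance less than $3b$ now has the same monotone paths as in the complete graph. So the deficiency exceeds that of the complete graph by $O(\theta4^{-\theta}nL)$. By part 1 of Theorem 1.2, some $\theta=O(\log(2/\beta))$ suffices. Since $s(L)\ge L$, the size is $O(\theta n\cdot s(L))$ in both cases.

**Proof of Theorem 3.1.** We use blocks at several scales, as in the classical bounded-hop constructions [AS87]. Edges between blocks are replaced by bicliques, as in [KLMS22, HL24]. The savings come from placing the bicliques on small subsets of the blocks, and from sharing first and last hops among many scales.

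For a block length $a$, the $i$th *block* is $B_i=\{(i-1)a+1,\dots,ia\}\cap[n]$. It is *full* if it has $a$ points.

**Case 1: $k=2$.** For each $j\ge0$ with $3\cdot2^jb\le n$, use blocks of length $a=2^jb$. In each full block, designate $\lceil2\theta(j+1)/p^2\rceil\le a$ points as hubs. Join every point to the hubs of all blocks whose index differs by at most $6$ from the index of its own block. Summing over $j$ gives $O(\theta np^{-2}\log^2(n/b))$ edges.

Suppose that $3a\le v-u<6a$ and $u\in B_i$. The block $B_{i+1}$ lies between $u$ and $v$, and its hubs are adjacent to both. The resulting two-hop paths are edge-disjoint, so the pair fails with probability at most $e^{-2\theta(j+1)}\le4^{-\theta}4^{-j}$. There are at most $3\cdot2^jbn$ such pairs. Summing over $j$ gives at most $6\cdot4^{-\theta}bn$ failed pairs in expectation.

**Case 2: $k\ge3$.** Let $q_0=1$ and $q_{j+1}=\lfloor2q_j^{3/2}\rfloor$. Then
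$$q_{j+1}\ge\max\{2q_j,\,q_j^{3/2}\}\qquad\text{and}\qquad q_{j+1}^2\le4q_j^3.$$
There is one phase for each $j$ with $3bq_j^2\le n$. It is responsible for the pairs $u<v$ with $3bq_j^2\le v-u<3bq_{j+1}^2$.

Fix a phase, write $q=q_j$, and set
$$a=bq^2,\qquad x=2^{k+3}\theta\ln(2q),\qquad W=bq/k.$$
Since $\ln(2q)\le q$, we have $W\ge xL$. Let $w_1,\dots,w_{k-1}$ be the $(x,W)$-profile. In each full block $B$ of length $a$, choose disjoint intervals $V_1(B),\dots,V_{k-1}(B)$ of these sizes, ordered from left to right. They fit because $kW\le a$. Add the following edges whenever the sets involved exist:

1. all edges from $B_i$ to $V_1(B_{i+1})$ and to $V_{k-1}(B_{i-1})$;
2. all edges between $V_1(B_i)$ and $V_2(B_{i'})$, for $i<i'\le i+12q$;
3. all edges between $V_r(B_i)$ and $V_{r+1}(B_i)$, for $2\le r\le k-2$.

*Size.* By Observation 2.2, the phase adds at most
$$2nw+\frac{n}{bq^2}\,(12q+k)\,wW=O(nw)$$
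edges. With $y_j=2q_j$, the definition of $w$ gives
$$w=O(\theta)\cdot\left(\frac{\ln y_j}{p}+\Big(\frac{\ln y_j}{y_j^{\,g}}\Big)^{1/h}m(b)\right).$$
We have $y_{j+1}\ge2\,(2q_j\cdot q_j^{3/2})^{1/2}\ge y_j^{5/4}$, and $\ln y_j=O(\log(n/b))$ in every phase. By Observation 2.3, the total size is $O(\theta n\cdot s(b))$.

*Failed pairs.* Let $u\in B_i$ and $v\in B_{i'}$ be a pair for which the phase is responsible. Since $3a\le v-u<12qa$, we have $3\le i'-i\le12q$. The graph therefore contains the ladder
$$\{u\},\quad V_1(B_{i+1}),\quad V_2(B_{i'-1}),\ \dots,\ V_{k-1}(B_{i'-1}),\quad\{v\},$$
whose layers are ordered from left to right. By Lemma 2.1, the pair fails with probability at most $(2q)^{-4\theta}\le16^{-\theta}q^{-4}$.

The phase is responsible for at most $12bq^3n$ pairs. Since $q_j\ge2^j$, the expected number of failed pairs over all phases is at most
$$12\cdot16^{-\theta}bn\sum_j\frac1{q_j}\le6\cdot4^{-\theta}bn.\qquad∎$$

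## 4 Lower Bound: Proof of Theorem 1.2

Let $G$ be a graph on $[n]$. For a pair $u,v$, let $\mu(u,v)$ be the sum of $p^{|P|}$ over all its $(t,k)$-paths $P$ in $G$ that have at least two edges.

**Observation 4.1.** *The pair $u,v$ fails with probability at least $\frac12e^{-2\mu(u,v)}$. In particular, if $\mu(u,v)\le1/4$, then it fails with probability at least $1/4$.*

**Proof.** The event that a given path does not survive is decreasing. By Harris's inequality [Har60], the probability of an intersection of decreasing events is at least the product of their probabilities. The one-edge path, if it exists, contributes a factor $1-p\ge1/2$. For the other paths we use $1-z\ge e^{-2z}$, which holds for $0\le z\le1/2$. ∎

### 4.1 Bounding the Deficiency

Let $\ell=\lfloor L/(16t)\rfloor$, and suppose first that $\ell\ge1$. Consider a pair $u,v$ at distance at most $\ell$. Each inner vertex of a $(t,k)$-path is within distance $t\ell$ of $u$, so it has at most $2t\ell\le L/8$ possible values. For $r\le k$ we have $p^rL^{r-1}=p^{(k-r)/(k-1)}\le1$. Hence
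$$\mu(u,v)\le\sum_{r=2}^kp^r(L/8)^{r-1}\le\frac17.$$
There are at least $n\ell/2=\Omega(nL)$ such pairs, and each fails with probability at least $1/4$.

If $\ell=0$, then $L<16t$. The pair $u,u+1$ fails whenever all edges at $u$ of length at most $t$ are lost. This has probability at least $4^{-t}$, so the deficiency is $\Omega(n)=\Omega(nL)$. This proves part 1.

### 4.2 Bounding the Number of Edges

Suppose that $G$ has $Dn$ edges and deficiency at most $n\Lambda$. We take $C$ large enough, so that in particular $n\ge12$ and $\ln(n/(8\Lambda))=\Omega(\lambda)$. Call a point *light* if its degree is at most $8D$. At least $3n/4$ points are light.

Part 2 follows from the next four claims. The first is essentially the lower bound of [HL24].

**Claim 4.2.** *For every $k$, $D=\Omega(\lambda/p)$.*

**Proof.** A light point is isolated in $G[p]$ with probability at least $e^{-16pD}$, and it then belongs to $n-1$ failed pairs. Thus $n\Lambda\ge\frac14n^2e^{-16pD}$. ∎

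For two hops, we count edges separately at each scale, as in the classical $\Omega(n\log n)$ bound.

**Claim 4.3.** *If $k=2$, then $D=\Omega(\lambda^2/p^2)$.*

**Proof.** Fix a positive integer $\ell\le n/4$. Let $E_\ell$ be the set of edges whose length lies in $[\ell/2,2t\ell]$, and let $d_u$ be the degree of $u$ in $E_\ell$. Consider the pairs $u<v$ with $u\le n/2$ and $\ell<v-u\le2\ell$.

Every two-edge $(t,2)$-path for such a pair contains an edge of $E_\ell$, and this edge determines the path. So $\mu(u,v)\le p^2(d_u+d_v)$. There are at least $n\ell/3$ such pairs, and each point lies in at most $2\ell$ of them. The average of $d_u+d_v$ is therefore at most $12|E_\ell|/n$. Observation 4.1 and convexity give
$$n\Lambda\ge\frac{n\ell}6\exp\left(-\frac{24p^2|E_\ell|}{n}\right),\qquad\text{and so}\qquad|E_\ell|\ge\frac n{24p^2}\ln\frac\ell{6\Lambda}.$$

Let $\tau=\lceil4t\rceil+1$, and apply this bound to $\ell_j=\lceil6\Lambda\rceil\tau^j$ for all $j\ge1$ with $\ell_j\le n/4$. There are $\Omega(\lambda)$ such values of $j$. The sets $E_{\ell_j}$ are disjoint, and $|E_{\ell_j}|=\Omega(jn/p^2)$. Summing over $j$ proves the claim. ∎

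**Claim 4.4.** *If $k=3$, then $D=\Omega(\sqrt\lambda/p^{3/2})$.*

**Proof.** Two light points are joined by at most $8D$ paths with two edges and at most $64D^2$ paths with three edges. There are at least $n^2/4$ pairs of light points. By Observation 4.1,
$$n\Lambda\ge\frac{n^2}8\exp\big(-16p^2D-128p^3D^2\big).$$
Hence $p^2D=\Omega(\lambda)$ or $p^3D^2=\Omega(\lambda)$. Either bound implies the claim. ∎

**Claim 4.5.** *If $k\ge4$, then $D=\Omega(m(\Lambda))$.*

**Proof.** Let $\ell=\lceil300\Lambda\rceil$, and consider the full blocks of length $\ell$. There are at least $n/(2\ell)$ of them. The *window* of a block consists of the points within distance $t\ell$ of it. A window has at most $3t\ell$ points, and each point lies in at most $4t$ windows.

By averaging, at least $n/(4\ell)$ blocks have a window whose degrees sum to at most $32tD\ell$. In each such block, at least $\ell/2$ points have degree at most $64tD$. Call a pair of such points from the same block *typical*. The number of typical pairs is at least $\frac n{4\ell}\cdot\frac{\ell^2}{16}=n\ell/64$.

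Fix a typical pair $u,v$. All its $(t,k)$-paths stay in the window. We claim that, for $2\le r\le k$, the number of these paths with $r$ edges is
$$O\big(D^{\lceil r/2\rceil}\Lambda^{\lfloor r/2\rfloor-1}\big).$$
For $r=2$ this follows from the degree bound. For $r\ge3$, there are $O(D^2)$ choices for the first and last inner vertices. Split the other $r-3$ inner vertices into consecutive pairs, with one vertex left over if $r$ is even. Each pair is an edge of the window, so it has $O(D\Lambda)$ choices. The leftover vertex has $O(\Lambda)$ choices. Multiplying gives the stated bound.

We have $p\Lambda\ge1$, and $pD=\Omega(1)$ by Claim 4.2. Therefore
$$\mu(u,v)=O\left(\frac1\Lambda\sum_{r=2}^k(pD)^{\lceil r/2\rceil}(p\Lambda)^{\lfloor r/2\rfloor}\right)=O\big(p^kD^h\Lambda^g\big)=O\big((D/m(\Lambda))^h\big).$$
If $D/m(\Lambda)$ is below a sufficiently small constant, then every typical pair fails with probability at least $1/4$. The deficiency is then at least $n\ell/256>n\Lambda$, a contradiction. ∎

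## 5 Dependable Spanners in Doubling Metrics: Proof of Theorem 1.4

Let $X$ have doubling dimension at most $d$. For $r\le R$, a ball of radius $R$ can be covered by $(2R/r)^d$ balls of radius $r$. We also need locality-sensitive orderings, which were introduced in [CHJ20] and extended to doubling metrics by Filtser and Le.

**Theorem 5.1 ([FL22]).** *For $0<\eta\le1/4$, there is a family of $\eta^{-O(d)}$ linear orderings of $X$ with the following property. For every pair $u,v$ at distance $\delta$, in one of the orderings the points from $u$ to $v$ split into two consecutive intervals, one contained in $B(u,\eta\delta)$ and the other in $B(v,\eta\delta)$.*

We use the orderings only for counting. A pair $u,v$ at distance $\delta$ is *$(\eta,M)$-sparse* if each of $B(u,\eta\delta)$ and $B(v,\eta\delta)$ has fewer than $M$ points.

**Corollary 5.2.**

1. *For $0<\eta\le1/4$, at most $\eta^{-O(d)}Mn$ pairs are $(\eta,M)$-sparse.*
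2. *For every $Y\subseteq X$, there is a set $\Pi$ of at most $2^{O(d)}|Y|$ ordered pairs with the following property. For all distinct $y,y'\in Y$, some $(z,z')\in\Pi$ satisfies $\operatorname{dist}(y,z),\operatorname{dist}(y',z')\le\operatorname{dist}(y,y')/4$.*

**Proof.** The points of a sparse pair are fewer than $2M$ positions apart in one of the orderings, which gives part 1. For part 2, take $\eta=1/4$, restrict the orderings to $Y$, and let $\Pi$ consist of all consecutive pairs, in both directions. The required pair is the one at which the intervals of $y$ and $y'$ meet. ∎

**Dividing the pairs into phases.** Let $c$ be a sufficiently large absolute constant. Define
$$\rho=\frac{\varepsilon}{4k},\qquad\gamma_j=\frac{\rho}{2^{j+2}},\qquad\rho_j=2\rho-4\gamma_j,$$
$$q_0=4^{k+5}(4/\rho)^{11cd},\qquad q_{j+1}=q_j^{12/11},\qquad M_j=\Lambda q_j^{11}.$$
Then $\rho\le\rho_j\le2\rho$, $\rho_{j+1}=\rho_j+2\gamma_j$, and $M_{j+1}=\Lambda q_j^{12}$. Moreover, $q_j\ge q_0^{1+j/11}\ge\gamma_j^{-cd}$. We may therefore bound each factor of the form $\gamma_j^{-O(d)}$ below by $q_j$.

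A pair $u,v$ at distance $\delta$ is *$j$-heavy* if $B(u,\rho_j\delta)$ or $B(v,\rho_j\delta)$ has at least $M_j$ points. We assign each $0$-heavy pair to the largest $j$ for which it is $j$-heavy. There is one phase for each $j$ with $M_j\le n$.

**Lemma 5.3.** *For each phase $j$, with $q=q_j$, there is a random graph $G_j$ on $X$ whose expected number of edges is*
$$O(n)\cdot\left(\frac{\ln q}p+\Big(\frac{\ln q}{q^{g}}\Big)^{1/h}m(\Lambda)\right),$$
*such that each pair assigned to $j$ has a $(1+\varepsilon,k)$-path in $G_j[p]$ with probability at least $1-2q^{-16}$. The probability is over both the choice of $G_j$ and the edge failures.*

Theorem 1.4 follows by taking $G=\bigcup_jG_j$. Its expected size is $O(n\cdot s(\Lambda))$ by Observation 2.3. A pair that is not $j$-heavy is $(\rho,M_j)$-sparse. By Corollary 5.2, at most $q_0M_0n=q_0^{12}\Lambda n$ pairs are unassigned, and at most $q_jM_{j+1}n=q_j^{13}\Lambda n$ pairs are assigned to $j$. The expected deficiency is therefore at most
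$$\Big(q_0^{12}+2\sum_jq_j^{-3}\Big)\Lambda n=2^{O(k)}(k/\varepsilon)^{O(d)}\,n\Lambda.$$
By Markov's inequality, with probability at least $1/3$ both the size and the deficiency are at most three times their expectations.

It remains to prove Lemma 5.3. Fix a phase $j$, and write
$$q=q_j,\qquad\gamma=\gamma_j,\qquad a=\Lambda q^7,\qquad a'=\Lambda q^{10}.$$
For $z\in X$, let $r(z)$ be the least radius at which the ball around $z$ has at least $a$ points. Define $R(z)$ in the same way for $a'$ points. Both radii exist and are positive, since $1<a\le a'\le n$.

### 5.1 Choosing the First Hops

A point $u$ with few points nearby may have to make its first hop into a distant dense region, and there may be many such regions. We represent them by a set $A(u)$ of *anchors*, and show that an average point needs at most two anchors.

We start with a greedy packing of balls, as in the density nets of [CDG06]. Process the points in non-decreasing order of $R(z)$. Add $z$ to a set $Y$ if $B(z,R(z))$ is disjoint from the balls of all points added earlier. Then $|Y|\le n/a'$, and for every $z\in X$ there is $y\in Y$ with
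$$R(y)\le R(z)\qquad\text{and}\qquad\operatorname{dist}(z,y)\le2R(z).\tag{1}$$
For $u\in X$, let $\sigma_u=\gamma\,r(u)/8$, and let
$$Y(u)=\{y\in Y:\ R(y)\le\sigma_u\ \text{ and }\ \operatorname{dist}(u,y)\le2r(u)/\rho\}.$$
Let $A(u)$ be a maximal subset of $Y(u)$ whose pairwise distances exceed $\sigma_u$.

**Claim 5.4.** $\sum_{u\in X}|A(u)|\le2n$.

**Proof.** Covering $B(u,2r(u)/\rho)$ by balls of radius $\sigma_u/2$ shows that $|A(u)|\le q$. It is therefore enough to show that at most $n/q$ points have more than one anchor.

Let $\Pi$ be given by Corollary 5.2 for the set $Y$, so that $|\Pi|\le qn/a'$. If $u$ has distinct anchors $y,y'$, charge $u$ to a corresponding pair $(z,z')\in\Pi$, and let $\Delta=\operatorname{dist}(z,z')$. Since $\sigma_u<\operatorname{dist}(y,y')\le4r(u)/\rho$, we have $\sigma_u/2<\Delta\le6r(u)/\rho$. It follows that
$$r(u)\ge\frac{\rho\Delta}6\qquad\text{and}\qquad\operatorname{dist}(u,z)\le\frac{3r(u)}\rho\le\frac{48\Delta}{\rho\gamma}.$$

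The points charged to $(z,z')$ can thus be covered by at most $q$ balls of radius $\rho\Delta/20$. If such a ball contains a charged point $u$, then its diameter is less than $r(u)$, so it has fewer than $a$ points. Each pair of $\Pi$ is therefore charged at most $qa$ times. In total, at most $q^2an/a'=n/q$ points are charged. ∎

Now let $u,v$ be a pair at distance $\delta$ that is assigned to phase $j$. We name its points so that $|B(v,\rho_j\delta)|\ge M_j$, and let
$$Z=B\big(u,(\rho_j+\gamma)\delta\big)\cup B\big(v,(\rho_j+\gamma)\delta\big).$$
Note that $B(v,r(v))\subseteq B(v,\rho_j\delta)\subseteq Z$.

**Claim 5.5.** *There is a point $y\in\{u\}\cup A(u)$ with $B(y,r(y))\subseteq Z$.*

**Proof.** If $r(u)\le\rho_j\delta$, take $y=u$. Otherwise $\rho\delta<r(u)\le2\delta$, where the upper bound holds because $B(u,2\delta)$ contains $B(v,\rho_j\delta)$. In particular, $4\sigma_u\le\gamma\delta$.

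The ball $B(v,\rho_j\delta)$ has radius less than $r(u)$, so it can be covered by at most $q$ balls of radius $\sigma_u/2$. One of them contains at least $M_j/q=a'$ of its points. Any such point $z$ has $R(z)\le\sigma_u$.

By (1), some $y_0\in Y$ has $R(y_0)\le\sigma_u$ and $\operatorname{dist}(z,y_0)\le2\sigma_u$. We also have $\operatorname{dist}(u,y_0)\le2\delta\le2r(u)/\rho$, so $y_0\in Y(u)$. By maximality, some $y\in A(u)$ is within distance $\sigma_u$ of $y_0$. Since $r(y)\le R(y)\le\sigma_u$,
$$B(y,r(y))\subseteq B(z,4\sigma_u)\subseteq B\big(v,(\rho_j+\gamma)\delta\big).\qquad∎$$

**Claim 5.6.** *Any two distinct points of $Z$ form a $(\gamma/2,M_{j+1})$-sparse pair.*

**Proof.** The set $Z$ has diameter at most $2\delta$. For every $z\in Z$, the ball $B(z,\gamma\delta)$ lies in $B(u,\rho_{j+1}\delta)$ or in $B(v,\rho_{j+1}\delta)$. Each of these has fewer than $M_{j+1}$ points, because the pair $u,v$ is not $(j+1)$-heavy. ∎

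### 5.2 Proof of Lemma 5.3

Let $x=2^{k+5}\ln q$ and $W=\lceil\Lambda q\rceil$. Since $q\ge4^{k+5}$ and $\ln q\le\sqrt q$, we have $x\le q$, and hence $W\ge xL$. Let $w_1,\dots,w_{k-1}$ be the $(x,W)$-profile.

Choose disjoint random sets $S_1,\dots,S_{k-1}$ by letting each point, independently of the others, join $S_i$ with probability $8w_i/a$. These probabilities sum to at most $16k/q^6\le1$. The graph $G_j$ has the following edges.

1. Each point $u$ is joined to the $2w$ points of $S_1$ nearest to $y$, for every $y\in\{u\}\cup A(u)$. It is also joined to the $2w$ points of $S_{k-1}$ nearest to $u$.
2. For $1\le i\le k-2$, a point of $S_i$ is joined to a point of $S_{i+1}$ whenever they form a $(\gamma/2,M_{j+1})$-sparse pair.

We break ties arbitrarily, omit loops, and use the whole set when it has fewer than $2w$ points.

*Size.* By Claim 5.4, there are at most $8nw$ edges of the first type. By Corollary 5.2, at most $\Lambda q^{13}n$ pairs are $(\gamma/2,M_{j+1})$-sparse. By Observation 2.2, the expected number of edges of the second type is at most
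$$2k\cdot\Lambda q^{13}n\cdot\frac{64\,wW}{\Lambda^2q^{14}}=O(nw).$$
Since $w\le2x/p+(x/q^{g})^{1/h}m(\Lambda)$, this is the required size bound.

*Failure probability.* Fix a pair $u,v$ assigned to the phase, and let $y$ be given by Claim 5.5. A set of at least $a$ points contains at least $8w_i$ points of $S_i$ in expectation. By the Chernoff bound, it contains fewer than $2w_i$ of them with probability at most $e^{-w_i}\le e^{-x}$. So with probability at least $1-ke^{-x}$, both of the following hold:

- the ball $B(y,r(y))$ contains at least $2w$ points of $S_1$;
- the ball $B(v,r(v))$ contains at least $2w_i$ points of $S_i$, for all $2\le i\le k-1$.

Assume that they hold. Since every $w_i\ge2$, we can choose sets $V_i\subseteq S_i\setminus\{u,v\}$ with $|V_i|=w_i$ as follows. Take $V_1$ among the $2w$ points of $S_1$ nearest to $y$. Take $V_{k-1}$ among the $2w$ points of $S_{k-1}$ nearest to $v$. Take the remaining layers in $B(v,r(v))$. All these layers lie in $Z$. By Claim 5.6, they form a $u$–$v$ ladder in $G_j$.

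Consider a path $u,z_1,\dots,z_{k-1},v$ of this ladder. The point $z_1$ is within distance $2\rho\delta$ of $u$ or of $v$, and every other $z_i$ is within distance $2\rho\delta$ of $v$. By the triangle inequality, the length of the path is at most
$$\operatorname{dist}(u,z_1)+\operatorname{dist}(z_1,v)+2\sum_{i=2}^{k-1}\operatorname{dist}(z_i,v)\le(1+4k\rho)\delta=(1+\varepsilon)\delta.$$
By Lemma 2.1, all such paths are lost with probability at most $\exp(-x/2^{k+1})=q^{-16}$. The total failure probability is at most $ke^{-x}+q^{-16}\le2q^{-16}$. This proves Lemma 5.3, and with it Theorem 1.4. ∎
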